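\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the Brendle-Semmelmann theorem]{A short proof of the Brendle-Semmelmann theorem on quaternionic-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Brendle and Semmelmann proved that nonnegatively curved compact quaternionic-K\"ahler manifolds of positive scalar curvature are symmetric. We deduce their theorem, in its general form, from the Bochner formula and a sharp inequality for quartic forms.
\end{abstract}
\maketitle

\section{Introduction}

We fix a compact, connected quaternionic-K\"ahler manifold $(M,g)$ whose dimension is $4m \geq 8$ and whose scalar curvature is positive. The quaternionic structure is a parallel rank $3$ bundle $\mathscr{G}$ of skew-symmetric endomorphisms of $TM$. We call a basis $I,J,K$ of $\mathscr{G}_p$ admissible if $I^2=J^2=K^2=IJK=-\mathrm{id}$. Alekseevskii's decomposition of the curvature tensor (see \cite{Alekseevskii} or \cite{Salamon}, Theorem 3.1) reads $R = R_1+\kappa R_0$, where $\kappa$ is a positive constant, $R_0$ is the parallel tensor
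\begin{align*}
4 \, R_0(X,Y,Z,W)
&= 2 \sum_{A \in \{I,J,K\}} g(AX,Y) \, g(AZ,W) \\
&+ \sum_{A \in \{\mathrm{id},I,J,K\}} \big ( g(AX,Z) \, g(AY,W) - g(AX,W) \, g(AY,Z) \big ),
\end{align*}
and $R_1$ is an algebraic curvature tensor with $R_1(X,Y,AZ,AW) = R_1(X,Y,Z,W)$ for $A \in \{I,J,K\}$. We also recall that $M$ is simply connected (\cite{Salamon}, Theorem 6.6). This fact serves only to pass from local to global symmetry.

Our purpose is to give a short proof of the following two results.

\begin{theorem}[S.~Brendle, U.~Semmelmann \cite{Brendle-Semmelmann}, Corollary 2]
\label{main.thm}
Suppose that
\begin{equation}
\label{hypothesis}
R(X,Y,X,Y) + R(X,JY,X,JY) \geq 0
\end{equation}
whenever $p \in M$, the basis $I,J,K$ of $\mathscr{G}_p$ is admissible, and $X,Y \in T_p M$ are unit vectors with $Y$ orthogonal to $X,IX,JX,KX$. Then $DR=0$, and $(M,g)$ is a symmetric space.
\end{theorem}

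\begin{corollary}[S.~Brendle, U.~Semmelmann \cite{Brendle-Semmelmann}, Theorem 1]
\label{full.holonomy}
If, in addition, the holonomy group of $(M,g)$ is all of $\mathrm{Sp}(m) \cdot \mathrm{Sp}(1)$, then $R_1$ vanishes identically.
\end{corollary}

The proof in \cite{Brendle-Semmelmann} has three parts. An argument of Berger \cite{Berger} bounds the holomorphic sectional curvatures of $R_1$. The borderline case is then analyzed with a strict maximum principle for degenerate elliptic equations. Finally, the classification of holonomy groups is applied.

We keep Berger's idea of taking the Laplacian along a quaternionic subspace at a maximum point. However, we maximize a different quantity, namely the modulus of the complex quartic polynomial that represents $R_1$. For this polynomial, the partial Laplacians are given by a formula with three terms (Lemma \ref{partial.laplacian}). The second and third parts of the argument are not needed. They are replaced by an elementary inequality (Proposition \ref{cubic.inequality}), which shows that $|R_1|^2$ is subharmonic. To our knowledge, this inequality is new.

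Rigidity theorems under other curvature assumptions were obtained by Berger \cite{Berger}, by Chow and Yang \cite{Chow-Yang}, and by Moroianu, Semmelmann, and Weingart \cite{Moroianu-Semmelmann-Weingart}. The last of these also integrates a Bochner formula; it adapts a method of Gray \cite{Gray} to the twistor space. The conjecture of LeBrun and Salamon \cite{LeBrun-Salamon} asserts that (\ref{hypothesis}) can be dropped. Proofs of the conjecture, based on complex contact geometry, have been announced in the recent preprints \cite{OpenAI}, \cite{Hu-Liu-Wan}, and \cite{Ye}. We use none of these results.

\section{Proof of Theorem \ref{main.thm}}

We assume (\ref{hypothesis}) from now on, and we use the standard formalism of Salamon \cite{Salamon}. Locally, $TM \otimes \mathbb{C} = E \otimes H$, where $E$ and $H$ are the bundles associated with the standard representations of $\mathrm{Sp}(m)$ on $\mathbb{C}^{2m}$ and of $\mathrm{Sp}(1)$ on $\mathbb{C}^2$. Each of them carries a parallel complex symplectic form $\omega$ and a parallel antilinear map $a \mapsto \bar{a}$. These satisfy $\bar{\bar{a}} = -a$ and $\omega(\bar{a},\bar{b}) = \overline{\omega(a,b)}$, and $\langle a,b \rangle = \omega(a,\bar{b})$ is a Hermitian metric. We have $g = \omega \otimes \omega$ and $\mathscr{G} = \mathfrak{sp}(H)$, and the complex conjugate of $a \otimes h$ is $\bar{a} \otimes \bar{h}$.

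For a unit vector $a \in E_p$, the vectors $a,\bar{a}$ are orthonormal. We denote their span by $L_a$. The orthogonal projection onto $L_a$ is
\[\pi_a e = \omega(e,\bar{a}) \, a - \omega(e,a) \, \bar{a},\]
and we put $\pi_a^\perp = \mathrm{id} - \pi_a$. The splitting $E_p = L_a \oplus L_a^\perp$ is also $\omega$-orthogonal, and is preserved by $b \mapsto \bar{b}$. Hence, every unit vector $a_1$ is part of an orthonormal basis of the form $\{a_1,\bar{a}_1,\hdots,a_m,\bar{a}_m\}$.

When working at a point $p$, we fix a unit vector $h \in H_p$ and write $a_+ = a \otimes h$ and $a_- = a \otimes \bar{h}$. The symbol $\bar{a}_\pm$ stands for $(\bar{a})_\pm$. Then $g(a_+,b_-) = \omega(a,b)$ and $g(a_+,b_+) = g(a_-,b_-) = 0$. An admissible basis is given by $Ia_\pm = \pm a_\mp$, $Ja_\pm = \pm i a_\pm$, $Ka_\pm = i a_\mp$. Inserting this into the definition of $R_0$ yields
\begin{equation}
\label{R0}
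2 \, R_0(a_+,b_-,c_+,d_-) = \omega(a,c) \, \omega(b,d) + \omega(b,c) \, \omega(a,d) - \omega(a,b) \, \omega(c,d).
\end{equation}
Since $R_1$ is $\mathrm{Sp}(1)$-invariant in each of its two pairs of arguments, it has the form
\[R_1(a \otimes h_1,b \otimes h_2,c \otimes h_3,d \otimes h_4) = \Psi(a,b,c,d) \, \omega(h_1,h_2) \, \omega(h_3,h_4).\]
The tensor $\Psi$ is symmetric in $a,b$ and in $c,d$, and the first Bianchi identity makes it totally symmetric. Thus $\Psi_p$ lies in the real vector space
\[\mathscr{S} = \{\Phi \in \mathrm{Sym}^4 E_p^*: \Phi(\bar{a},\bar{b},\bar{c},\bar{d}) = \overline{\Phi(a,b,c,d)}\}.\]
For a symmetric $4$-tensor $\Phi$, we abbreviate $\Phi(e,e,e,e)$ to $\Phi(e)$, and we define endomorphisms $\Phi_{ab}$ of $E_p$ by $\omega(\Phi_{ab} c,d) = \Phi(a,b,c,d)$. Besides the usual tensor norm $|\Phi|$, we shall use the norm
\[\nu(\Phi) = \max \{|\Phi(e)|: e \in E_p, \, |e|=1\}.\]

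We begin by translating the curvature assumption (cf. \cite{Brendle-Semmelmann}, Lemma 3).

\begin{lemma}
\label{translation}
If $a \in E_p$ and $b \in L_a^\perp$ are unit vectors, then $|\pi_a^\perp \Psi_{a\bar{a}} b| \leq \frac{\kappa}{2}$.
\end{lemma}

\textbf{Proof.}
The vectors $X = (a_+ + \bar{a}_-)/\sqrt{2}$ and $Y = (b_+ + \bar{b}_-)/\sqrt{2}$ are real and have unit length, and $Y$ is orthogonal to $X,IX,JX,KX$. Moreover, $X \wedge JX = -i \, a_+ \wedge \bar{a}_-$ and $Y \wedge JY = -i \, b_+ \wedge \bar{b}_-$. The first Bianchi identity for $R_1$ gives
\begin{align*}
R(X,Y,X,Y) + R(X,JY,X,JY)
&= \frac{\kappa}{2} + R_1(X,JX,Y,JY) \\
&= \frac{\kappa}{2} - \Psi(a,\bar{a},b,\bar{b}).
\end{align*}
Hence, the number $\langle \Psi_{a\bar{a}} b,b \rangle = \Psi(a,\bar{a},b,\bar{b})$ is real and at most $\frac{\kappa}{2}$. It changes sign if $b$ is replaced by $\bar{b}$. Therefore, $\pi_a^\perp \Psi_{a\bar{a}}$ restricts to a self-adjoint operator on $L_a^\perp$ with eigenvalues in $[-\frac{\kappa}{2},\frac{\kappa}{2}]$. This proves the lemma. \\

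For a unit vector $a \in E_p$, let $\Delta_a$ denote the trace of $D^2$ over $L_a \otimes H$, that is,
\[\Delta_a = D_{a_+,\bar{a}_-}^2 + D_{\bar{a}_-,a_+}^2 - D_{\bar{a}_+,a_-}^2 - D_{a_-,\bar{a}_+}^2.\]
The next identity plays the role of Lemma 7 in \cite{Brendle-Semmelmann}.

\begin{lemma}
\label{partial.laplacian}
If $a,e \in E_p$ and $|a|=1$, then
\[(\Delta_a \Psi)(e) = 2\kappa \, \Psi(e) + 4\kappa \, \Psi(\pi_a e,e,e,e) - 12 \, \omega(\Psi_{ee} a,\Psi_{ee} \bar{a}).\]
\end{lemma}

\textbf{Proof.}
For $b,c \in E_p$, let $T_{b,c} = D_{b_+,c_-}^2 \Psi - D_{b_-,c_+}^2 \Psi$, so that $\Delta_a \Psi = T_{a,\bar{a}} - T_{\bar{a},a}$. We need two properties of $T$.

First, $DR_1 = DR$ satisfies the second Bianchi identity. Applied to the vectors $c_\pm,d_\pm,f_\mp$, it gives $(D_{c_\pm} \Psi)(d,f,\cdot,\cdot) = (D_{d_\pm} \Psi)(c,f,\cdot,\cdot)$. Thus $D\Psi$ is a section of the parallel subbundle $\mathrm{Sym}^5 E^* \otimes H^*$. It follows that $T_{b,c}(d_1,d_2,d_3,d_4)$ is symmetric in $c,d_1,d_2,d_3,d_4$.

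Second, the commutator $D_{b_+,c_-}^2 - D_{c_-,b_+}^2$ acts on $E_p$ as $-\rho_{bc}$, where $\omega(\rho_{bc} d,f)$ is the part of $R(b_+,c_-,d_+,f_-)$ which is symmetric in $d,f$. (The skew-symmetric part comes from the curvature of $H$.) By (\ref{R0}),
\[\rho_{bc} d = \Psi_{bc} d + \frac{\kappa}{2} \, \big ( \omega(b,d) \, c + \omega(c,d) \, b \big ).\]
Now $T_{b,e} + T_{e,b}$ is a sum of two such commutators applied to $\Psi$, and $\rho_{be} = \rho_{eb}$. Hence,
\[(T_{b,e}+T_{e,b})(c,e,e,e) = 2 \, \Psi(\rho_{be} c,e,e,e) + 6 \, \Psi(\rho_{be} e,c,e,e).\]

By the first property, $T_{e,a}(\bar{a},e,e,e) = T_{e,\bar{a}}(a,e,e,e)$ and
\begin{align*}
(\Delta_a \Psi)(e)
&= T_{a,e}(\bar{a},e,e,e) - T_{\bar{a},e}(a,e,e,e) \\
&= (T_{a,e}+T_{e,a})(\bar{a},e,e,e) - (T_{\bar{a},e}+T_{e,\bar{a}})(a,e,e,e).
\end{align*}
By the second property, this equals
\[2 \, \Psi(\rho_{ae} \bar{a} - \rho_{\bar{a}e} a,e,e,e) + 6 \, \Psi(\rho_{ae} e,\bar{a},e,e) - 6 \, \Psi(\rho_{\bar{a}e} e,a,e,e).\]
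In the first term, we substitute $\rho_{ae} \bar{a} - \rho_{\bar{a}e} a = \kappa \, e + \frac{\kappa}{2} \, \pi_a e$. Since $\rho_{be} e = \Psi_{ee} b + \frac{\kappa}{2} \, \omega(b,e) \, e$, the other two terms add up to $3\kappa \, \Psi(\pi_a e,e,e,e) - 12 \, \omega(\Psi_{ee} a,\Psi_{ee} \bar{a})$. This proves the lemma. \\

\begin{lemma}
\label{variation}
Let $\Phi \in \mathscr{S}$, and let $e$ be a unit vector with $|\Phi(e)| = \nu(\Phi)$. Then $|\Phi_{ee} e| = \nu(\Phi)$. Moreover, $\Phi(e,e,e,b) = 0$ and $|\Phi_{ee} b| \leq \frac{1}{3} \, \nu(\Phi) \, |b|$ for all $b \perp e$.
\end{lemma}

\textbf{Proof.}
After multiplying $e$ by a unit complex number, we have $\Phi(e) = \nu(\Phi)$. For $b \perp e$ and $z \in \mathbb{C}$, we expand the inequality $\mathrm{Re} \, \Phi(e+zb) \leq \nu(\Phi) \, (1+|z|^2 |b|^2)^2$ at $z=0$. The result is
\[\mathrm{Re} \big ( 4z \, \Phi(e,e,e,b) + 6z^2 \, \Phi(e,e,b,b) \big ) \leq 2 \, \nu(\Phi) \, |z|^2 \, |b|^2 + O(|z|^3).\]
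Hence, $\Phi(e,e,e,b) = 0$, which gives $|\Phi_{ee} e| = \nu(\Phi)$, and $|\Phi(e,e,b,b)| \leq \frac{1}{3} \, \nu(\Phi) \, |b|^2$. For unit vectors $b,c \perp e$, polarization yields
\[|\Phi(e,e,b,c)| \leq \frac{1}{12} \, \nu(\Phi) \, (|b+c|^2 + |b-c|^2) = \frac{1}{3} \, \nu(\Phi).\]
As $\Phi(e,e,b,e) = 0$, the same bound holds for every unit vector $c \in E_p$. This proves the lemma. \\

The following estimate is modeled on Berger's argument (see \cite{Berger} and \cite{Brendle-Semmelmann}, Proposition 8).

\begin{proposition}
\label{sup.bound}
The inequality $\nu(\Psi) \leq \frac{3\kappa}{2}$ holds everywhere on $M$.
\end{proposition}

\textbf{Proof.}
Let $p$ be a maximum point of the continuous function $\nu(\Psi)$, and let $e \in E_p$ be a unit vector with $\Psi(e) = \nu(\Psi_p)$. Transporting $e$ along geodesics through $p$, we see that $\mathrm{Re} \, (D_{X,X}^2 \Psi)(e) \leq 0$ for all $X \in T_p M$. Since $m \geq 2$, there is a unit vector $a \in L_e^\perp$. We have $\mathrm{Re} \, (\Delta_a \Psi)(e) \leq 0$ and $\pi_a e = 0$, so Lemma \ref{partial.laplacian} gives
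\[2\kappa \, \nu(\Psi_p) \leq 12 \, \mathrm{Re} \, \omega(\Psi_{ee} a,\Psi_{ee} \bar{a}).\]
Let $u = \pi_e^\perp \Psi_{ee} a$ and $w = \pi_e^\perp \Psi_{ee} \bar{a}$. By Lemma \ref{variation}, $\omega(\Psi_{ee} a,e) = \omega(\Psi_{ee} \bar{a},e) = 0$. Thus, $\Psi_{ee} a - u$ and $\Psi_{ee} \bar{a} - w$ are both multiples of $e$, and $\omega(\Psi_{ee} a,\Psi_{ee} \bar{a}) = \omega(u,w) = -\langle u,\bar{w} \rangle$. It follows that
\[2\kappa \, \nu(\Psi_p) \leq -12 \, \mathrm{Re} \, \langle u,\bar{w} \rangle \leq 3 \, |u-\bar{w}|^2.\]
The unit vector $f = (e+i\bar{e})/\sqrt{2}$ satisfies $\bar{f} = (\bar{e}+ie)/\sqrt{2}$ and $L_f = L_e$. Since $\bar{w} = -\pi_e^\perp \Psi_{\bar{e}\bar{e}} a$, we find
\[u-\bar{w} = \pi_e^\perp (\Psi_{ee} + \Psi_{\bar{e}\bar{e}}) a = -2i \, \pi_f^\perp \Psi_{f\bar{f}} \, a.\]
Lemma \ref{translation} now gives $|u-\bar{w}| \leq \kappa$, and the proposition is proved. \\

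We turn to the full Laplacian. Let $\{v_1,\hdots,v_{2m}\}$ be an orthonormal basis of $E_p$. For $\Phi \in \mathscr{S}$, we define $Q(\Phi) \in \mathscr{S}$ to be the symmetrization of the tensor
\[(a,b,c,d) \mapsto 6 \sum_{j,k=1}^{2m} \Phi(a,b,\bar{v}_j,\bar{v}_k) \, \Phi(v_j,v_k,c,d).\]
This does not depend on the basis. For a basis $\{a_1,\bar{a}_1,\hdots,a_m,\bar{a}_m\}$, we get
\begin{equation}
\label{Q}
Q(\Phi)(e) = 6 \sum_{j=1}^{2m} \omega(\Phi_{ee} v_j,\Phi_{ee} \bar{v}_j) = 12 \sum_{\alpha=1}^m \omega(\Phi_{ee} a_\alpha,\Phi_{ee} \bar{a}_\alpha).
\end{equation}
Summing Lemma \ref{partial.laplacian} over $a = a_1,\hdots,a_m$, we recover the well-known equation
\begin{equation}
\label{laplacian}
\Delta \Psi = (2m+4)\kappa \, \Psi - Q(\Psi).
\end{equation}

As in the theory of the Ricci flow (cf. \cite{Bohm-Wilking}), the quadratic term is a gradient. To see this, we associate with $\Phi \in \mathscr{S}$ the Hermitian matrix $\hat{\Phi}$ with entries $\Phi(v_j,v_k,\bar{v}_r,\bar{v}_s)$, indexed by the pairs $(j,k)$ and $(r,s)$. Symmetrization does not affect the inner product with a tensor $\Xi \in \mathscr{S}$, so $\langle Q(\Phi),\Xi \rangle = 6 \, \mathrm{tr}(\hat{\Phi}^2 \, \hat{\Xi})$. Consequently, the function
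\[F(\Phi) = \langle Q(\Phi),\Phi \rangle = 6 \, \mathrm{tr}(\hat{\Phi}^3)\]
on $\mathscr{S}$ has gradient $3 \, Q(\Phi)$.

\begin{proposition}
\label{cubic.inequality}
Every $\Phi \in \mathscr{S}$ satisfies $F(\Phi) \leq \frac{4}{3} \, (m+2) \, \nu(\Phi) \, |\Phi|^2$.
\end{proposition}

\textbf{Proof.}
Put $C = \frac{4}{3} \, (m+2)$. Let $\Lambda$ be the maximum of $F(\Phi)/|\Phi|^2$ on the compact set $\{\nu=1\} \subset \mathscr{S}$, and let $\Phi$ be a maximizer. We have to show that $\Lambda \leq C$, and we may assume that $\Lambda > 0$. The idea is to compare $\Phi$ with $\Phi_t = \Phi + t \, Q(\Phi)$ for small $t>0$.

Suppose that $e$ is a unit vector with $|\Phi(e)| = 1$. We take $a_1=e$ in (\ref{Q}). All the other basis vectors are orthogonal to $e$, so Lemma \ref{variation} gives
\begin{equation}
\label{Q.at.maximum}
|Q(\Phi)(e)| \leq 12 \sum_{\alpha=1}^m |\Phi_{ee} a_\alpha| \, |\Phi_{ee} \bar{a}_\alpha| \leq 12 \, \Big ( \frac{1}{3} + \frac{m-1}{9} \Big ) = C.
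\end{equation}
(The analogous estimate for the holomorphic sectional curvature appears in \cite{Brendle}, Section 4.) Now choose unit vectors $e_t$ with $|\Phi_t(e_t)| = \nu(\Phi_t)$. Every limit point $e$ of $e_t$ as $t \to 0$ satisfies $|\Phi(e)|=1$. Hence, (\ref{Q.at.maximum}) implies
\[\nu(\Phi_t) \leq 1 + t \, |Q(\Phi)(e_t)| \leq 1 + Ct + o(t).\]
Since $F$ has gradient $3Q$ and $F(\Phi) = \Lambda \, |\Phi|^2$, we also have
\begin{align*}
F(\Phi_t) &= \Lambda \, |\Phi|^2 + 3t \, |Q(\Phi)|^2 + O(t^2), \\
|\Phi_t|^2 &= (1+2\Lambda t) \, |\Phi|^2 + O(t^2).
\end{align*}
By homogeneity and the definition of $\Lambda$, we know that $F(\Phi_t) \leq \Lambda \, \nu(\Phi_t) \, |\Phi_t|^2$. The terms of first order in $t$ give
\[3 \, |Q(\Phi)|^2 \leq \Lambda \, (C+2\Lambda) \, |\Phi|^2.\]
The Cauchy-Schwarz inequality shows that $|Q(\Phi)| \geq \Lambda \, |\Phi|$. Therefore, $3\Lambda \leq C+2\Lambda$, and the proposition is proved. \\

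We can now finish the proof of Theorem \ref{main.thm}. Propositions \ref{sup.bound} and \ref{cubic.inequality} give $F(\Psi) \leq (2m+4)\kappa \, |\Psi|^2$. By (\ref{laplacian}), the globally defined function $|\Psi|^2$ satisfies
\[\frac{1}{2} \, \Delta |\Psi|^2 = |D\Psi|^2 + (2m+4)\kappa \, |\Psi|^2 - F(\Psi) \geq |D\Psi|^2.\]
Integration over $M$ yields $D\Psi=0$, and so $DR = DR_1 = 0$. Being complete, simply connected, and locally symmetric, $(M,g)$ is a symmetric space.

\begin{remark}
The constants in Propositions \ref{sup.bound} and \ref{cubic.inequality} are optimal for every $m \geq 2$. Indeed, the Grassmannian of $2$-planes in $\mathbb{C}^{m+2}$ satisfies (\ref{hypothesis}), and its tensor $\Psi$ is parallel and nonzero. Then (\ref{laplacian}) gives $F(\Psi) = (2m+4)\kappa \, |\Psi|^2$, which forces equality in both propositions.
\end{remark}

\section{Proof of Corollary \ref{full.holonomy}}

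By Theorem \ref{main.thm}, the tensor $R_1$ is parallel, and hence invariant under the holonomy group at each point $p$. In particular, $\Psi_p$ is invariant under $\mathrm{Sp}(m)$. This group is transitive on the unit sphere in $E_p$, so $\Psi(e)$ has the same value for all unit vectors $e \in E_p$. Replacing $e$ by $\frac{1+i}{\sqrt{2}} \, e$ changes the sign of $\Psi(e)$, so this value is zero. By polarization, $\Psi_p = 0$. Thus $R_1$ vanishes identically, as claimed.

\end{document}
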